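\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Smooth generalized hexagons and the global duality of (2,3,5)-distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishikawa, Kitagawa, Tsuchida and Yukuno established a local duality between $(2,3,5)$-distributions and certain Lagrangian cone structures. We show that its global form is the theory of smooth generalized hexagons. Up to interchanging points and lines, a smooth compact connected hexagon either is the complex split Cayley hexagon, or has circles as lines. In the second case the lines are tangent to a plane field which, on a dense open set, is a $(2,3,5)$-distribution having them as singular paths. No symmetry, complex structure or bracket condition is assumed. Conversely, a $(2,3,5)$-distribution whose singular paths form a circle fibration with convex cones is finitely covered by a smooth hexagon, and its manifold is covered by $S^2\times S^3$.
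\end{abstract}

\section{Introduction}

A plane field $D$ on a $5$-manifold $Y$ is a {\it $(2,3,5)$-distribution} if $\pa D:=D+[D,D]$ has rank $3$ and $\pa D+[D,\pa D]=TY$. Every direction in $D$ is then tangent to a unique singular, or abnormal, path. Since Cartan's memoir \cite{Cartan} these distributions have been studied in connection with the group $G_2$, control theory (\cite{BH}\cite{Zelenko}), rolling surfaces (\cite{BM}) and the topology of $5$-manifolds (\cite{DH}).

In \cite{IKY}\cite{IKTY} (see also \cite{AZ}) it was shown that the singular paths form, locally, a contact $5$-manifold $X$ with a Lagrangian cone structure $C$, from which $(Y,D)$ can be recovered. The two structures are linked by a double fibration
$$
(Y,D)\xleftarrow{\ \pi_Y\ }(Z,E=K\oplus L)\xrightarrow{\ \pi_X\ }(X,C),
$$
and the cone structures which occur are singled out by a differential condition, written $\pa(T_sC)\subset O^{(2)}_sC$ in \cite{IKTY}. These results are local, and \cite{IKTY} raises the question of global perturbations of the flat model.

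The flat model has a second, combinatorial, description. With $Y$ as set of points and $X$ as set of lines it is the split Cayley {\it generalized hexagon} of Tits \cite{Tits}, the building of $G_2$. For a related study of polygons in the flat model see \cite{BHL}. Compact connected hexagons are known to be classical under strong additional hypotheses: a flag-transitive or point-transitive group (\cite{GKK}\cite{Kramer}), or a complex structure making the geometric operations holomorphic (\cite{Kramer2}). Mere smoothness of these operations is a weak hypothesis for the other polygons. There are non-classical smooth projective planes with lines of each possible dimension (\cite{Otte}), and many non-classical smooth quadrangles (\cite{Immervoll}).

In this paper we show that, for hexagons, smoothness alone forces the geometry of $G_2$ (Theorem \ref{classification}). A smooth hexagon whose lines have dimension greater than one is the complex split Cayley hexagon or its dual. A smooth hexagon whose lines are circles satisfies, on a dense open set, exactly the differential conditions of \cite{IKTY}.

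We also prove a converse, without any smallness assumption (Theorem \ref{global-duality}). If both projections of the duality are circle bundles and the cones are convex, then a finite cover is a smooth hexagon. It follows that $Y$ is compact and covered by $S^2\times S^3$, and that every global perturbation in the sense of \cite{IKTY} is a deformation of Tits's hexagon. We do not treat the existence of non-flat perturbations, and we do not claim that the dense open set above is always the whole space.

The main tool is the end-point map on chains of lines, examined near the chains which backtrack. Such spaces of chains go back to Bott and Samelson, and were used for polygons by Knarr and Kramer, whose topological results we need. The description of smooth incidence geometries by transversality and by tangent spreads comes from \cite{BI}\cite{McKay}. For holomorphic $(2,3,5)$-distributions and lines on contact manifolds see \cite{HL}.

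In \S\ref{prelim} we introduce hexagons and compute the differential of the end-point map. In \S\ref{class} and \S\ref{complex} we prove the classification, and in \S\ref{global} its converse. In \S\ref{conseq} we give two consequences and an example.

Manifolds and maps are $C^\infty$. We use the same letter for a distribution and for its sheaf of sections.

\section{Pseudo-product structures and generalized hexagons}
\label{prelim}

By a {\it double fibration} we mean a connected manifold $Z$ with two fibre bundles $\pi_Y:Z\to Y$ and $\pi_X:Z\to X$, whose fibres are compact, connected and of positive dimension, such that $K=\Ker\pi_{X*}$ and $L=\Ker\pi_{Y*}$ meet trivially. Put $E=K\oplus L$.

We regard it as a graph with vertex set $Y\sqcup X$, in which $z\in Z$ is an edge joining $y=\pi_Y(z)$ to $x=\pi_X(z)$. The fibre $Z_e$ over a vertex $e$ is its {\it pencil}, and the sets $\pi_Y(Z_x)$ are the {\it lines}. Write $T_e$ for the tangent space at $e$, and set
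$$
v_y(z)=\pi_{Y*}K_z,\qquad v_x(z)=\pi_{X*}L_z,\qquad S_e=\sum_{z\in Z_e}v_e(z)\subset T_e,
$$
$$
N_z=T_zZ/E_z=T_y/v_y(z)=T_x/v_x(z).
$$
For a vector field $\xi$ on $Z$, the derivative of $\pi_{X*}\xi\in T_x$ along $k\in K$ is $\pi_{X*}[k,\xi]$, and likewise for $\pi_Y$. In particular the bracket $K_z\times L_z\to N_z$ is, up to sign, the derivative of $v_e$ along $Z_e$, for either end $e$ of $z$. So it takes values in the images of both $S_x$ and $S_y$.

Put $E^1=E$ and $E^{j+1}=E^j+[E,E^j]$. The splitting $E=K\oplus L$ is {\it of $G_2$-type} if $\dim Z=6$, $E^j$ has rank $j+1$ for $j\le5$, and
$$
[L,E^2]\subset E^2,\qquad [L,E^3]\subset E^3,\qquad [K,E^4]\subset E^4.
$$
We recall the local duality from \cite[\S2, \S3]{IKTY}. In this situation $D=\pi_{Y*}E^2$ is a $(2,3,5)$-distribution, $z\mapsto v_y(z)$ is a local diffeomorphism to $P(D)$, the lines are the singular paths, and
$$
\pi_{Y*}E^3=\pa D,\qquad \pi_{Y*}E^4_z=\pa D+[v_y(z),\pa D].
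$$
On the other side $D'=\pi_{X*}E^4$ is a contact structure, and the spaces $\pi_{X*}E^j_z$ form the osculating flag of the non-degenerate Legendrian curve $v_x:Z_x\to P(D'_x)$. The cone over this curve is $C_x$. Conversely, the tautological plane field $E$ on $P(D)$ is of $G_2$-type for every $(2,3,5)$-distribution, with $K$ the Cauchy characteristic of $E^4$. The same computations hold in the holomorphic category.

A {\it walk} $w=(z_1,\dots,z_k)$ of length $|w|=k$, with successive vertices $e_0,\dots,e_k$, is {\it reduced} if $z_j\ne z_{j+1}$ for all $j$. The walks of length $k$ from $e_0$ form a compact manifold $B_k(e_0)$, an iterated bundle of pencils. We denote the end-point map $w\mapsto e_k$ by $f$, and the image of its differential at $w$ by $I(w)\subset T_{e_k}$.

\begin{Def}
A double fibration is a {\it generalized hexagon} if its graph has diameter $6$ and no circuit of length less than $12$. Equivalently, any $y\in Y$ and $x\in X$ are joined by exactly one reduced walk of length at most $5$. The hexagon is {\it smooth} if the map sending a reduced walk of length $5$ to its pair of ends in $Y\times X$ is a local diffeomorphism.
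\end{Def}

Thus smoothness says that the shortest walk between a point and a line in general position depends smoothly on them; compare \cite{Kramer}.

A {\it covector chain} along a walk is a sequence $\mu_j\in T^*_{e_j}$ such that $\mu_{j-1}$ and $\mu_j$ have the same pull-back to $T_{z_j}Z$. It is a discrete analogue of an abnormal bi-extremal, and is determined by any one of its members.

\begin{Lem}\label{chain}
Cut a walk at $e_j$ into two walks $w',w''$ directed towards $e_j$. A covector at $e_j$ belongs to a chain if and only if it annihilates $I(w')+I(w'')$.
\end{Lem}

\begin{proof}
Extend a walk $w$ by an edge $z$ leading to $e$. Since $B_{k+1}$ is a fibre product of $B_k$ and $Z$,
\begin{equation}\label{rec}
I(wz)\supset v_e(z),\ \text{ and $I(wz)$, $I(w)$ have the same image in $N_z$.}
\end{equation}
The lemma follows by induction on $|w'|$ and $|w''|$.
\end{proof}

Call a double fibration {\it transversal} if all pencils have the same dimension $m$, $\dim X=\dim Y=5m$, and no reduced walk of length $5$ carries a non-zero chain. Then, for reduced walks $w',w''$ reaching a vertex by different edges, with $|w'|+|w''|\le5$, we have
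\begin{equation}\label{T}
\dim I(w')=m|w'|,\qquad I(w')\cap I(w'')=0.
\end{equation}
Indeed, for total length $5$ the sum is the whole tangent space, while $\dim I(w)\le m|w|$. In general we prolong $w'$ backwards, each step enlarging $I(w')$ by at most $m$ dimensions.

The following construction will be used in both directions of the duality. Let $w=(z_1,\dots,z_4)$ be a reduced walk in a transversal double fibration. For $0\le j\le4$ let $\Delta_j\subset B_6(e_0)$ be the submanifold of codimension $m$ on which the $(j+1)$-th and $(j+2)$-th edges coincide. These submanifolds are mutually transversal. The walks
$$
w_j(z)=(z_1,\dots,z_j,z,z,z_{j+1},\dots,z_4),\qquad z\in Z_{e_j},
$$
form a copy $\Sigma_j\subset\Delta_j$ of the pencil $Z_{e_j}$. It crosses $\Delta_{j-1}$ transversally at $z=z_j$ and $\Delta_{j+1}$ at $z=z_{j+1}$, and meets no other $\Delta_i$. Put $\Sigma=\bigcup\Sigma_j$.

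By (\ref{T}), $f$ embeds a small neighbourhood $W$ of $w$ in $B_4(e_0)$. Near $e_4$ write $f(W)=\varphi^{-1}(0)$, with $\varphi$ a submersion to $\R^m$, and set
$$
F=\varphi\circ f\qquad\text{near $\Sigma$ in }B_6(e_0).
$$
The differential of $\varphi$ at $e_4$ extends to an $\R^m$-valued chain $\mu_0,\dots,\mu_4$ along $w$. In the notation of Lemma \ref{chain}, $\Ker\mu_j=I(w')+I(w'')$.

\begin{Lem}\label{normal}
Near $\Sigma$, $F$ vanishes on each $\Delta_j$. The normal space of $\Delta_j$ at $w_j(z)$ is naturally $v_{e_j}(z)$, and the derivative of $F$ on it is the restriction of $\mu_j$.
\end{Lem}

\begin{proof}
Deleting the repeated edge maps the part of $\Delta_j$ near $\Sigma$ into $W$ and preserves end-points. This gives the first claim. To leave $\Delta_j$, fix the first $j+1$ edges, move the second copy of $z$, and let the later edges follow. The vertex $e_j$ after the backtrack then has an arbitrary velocity $\dot e_j\in v_{e_j}(z)$. The chain condition gives $\mu_j(\dot e_j)=\dots=\mu_4(\dot e_4)$.
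\end{proof}

Finally we quote the topology of hexagons. It is due to Knarr \cite{Knarr} and Kramer \cite{Kramer}, and rests on M\"unzner's computation of cohomology rings \cite{Muenzner}.

\begin{Prop}\label{top}
In a generalized hexagon as above, all pencils are homeomorphic to one sphere $S^m$, with $m\in\{1,2,4\}$. Each of $X,Y$ is a CW complex with one cell in each dimension $0,m,\dots,5m$, whose $2m$-skeleton is $f(B_2(e))$ for a chosen vertex $e$.

{\rm(1)} If $m=1$, the generator of $H^1(\,\cdot\,;\ZZ_2)$ has non-zero square, in both $X$ and $Y$.

{\rm(2)} If $m>1$ then, after interchanging $X$ and $Y$ if necessary, there are generators $\alpha\in H^m(Y;\ZZ)$, $\beta\in H^m(X;\ZZ)$ such that $\alpha^2,\beta^2,\alpha^5,\beta^5$ are respectively $1,3,2,18$ times a generator. Moreover $H^*(Z)$ is free over $H^*(Y)$ on $1,\beta$, and $3\alpha^2-3\alpha\beta+\beta^2=0$.
\end{Prop}

\section{Classification of smooth hexagons}
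\label{class}

\begin{Th}\label{classification}
For every smooth generalized hexagon one of the following holds, after interchanging $X$ and $Y$ if necessary.

{\rm(1)} It is isomorphic to the complex split Cayley hexagon
$$
G_2(\C)/P_1\longleftarrow G_2(\C)/B\longrightarrow G_2(\C)/P_2.
$$

{\rm(2)} The pencils are circles. The lines are tangent to a smooth plane field $D$ on the $5$-manifold $Y$, with exactly one line in each direction of $D$. On a dense open set, $D$ is a $(2,3,5)$-distribution and the lines are its singular paths. The splitting $E=K\oplus L$ is of $G_2$-type on a dense open subset of $Z$.
\end{Th}

Fix a smooth hexagon. It is transversal, by Proposition \ref{top} and Lemma \ref{chain}. For isoparametric and Dupin hypersurfaces the analogue of the next lemma is known (\cite{Abresch}\cite{GH}).

\begin{Lem}
We have $m\ne4$.
\end{Lem}

\begin{proof}
Suppose $m=4$, and use Steenrod powers modulo $5$. Then $\mathcal P^1\alpha=a\alpha^3$ and $\mathcal P^1\beta=b\beta^3$ for some $a,b$. Since $\mathcal P^1\mathcal P^1\alpha=2\mathcal P^2\alpha=2\alpha^5\ne0$, we have $a\ne0$. The quadratic relation gives $\beta^3=6\alpha^2\beta-9\alpha^3$ and $\beta^4=9\alpha^3\beta-18\alpha^4$. Applying $\mathcal P^1$ to that relation, we get
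$$
0=6a\alpha^4-3a\alpha^3\beta-3b\alpha\beta^3+2b\beta^4=(6a-9b)\alpha^4-3a\alpha^3\beta .
$$
Hence $a=0$, a contradiction.
\end{proof}

So $m\le2$. The skeleton $f(B_2(e))$ arises from the sphere bundle $B_2(e)\to Z_e$ by collapsing the section of non-reduced walks. It is therefore the Thom space of the normal bundle $v_e$ of that section. By Proposition \ref{top}, the bundles $v_y$ and $v_x$ are M\"obius bands if $m=1$. If $m=2$, their Euler numbers are $\pm1$ and $\pm3$ respectively. The next lemma turns these numbers into differential conditions.

\begin{Lem}\label{key}
Let reduced walks $w',w''$ reach a vertex $e$ by different edges. Then $S_e\subset I(w')+I(w'')$ in each of the following cases:

{\rm(a)} $|w'|=|w''|=2$;

{\rm(b)} $m=2$, $e\in Y$, $|w'|=1$ and $|w''|=3$.
\end{Lem}

\begin{proof}
Join the two walks to a reduced walk of length $4$, with $e=e_2$ in case (a) and $e=e_1$ in case (b), and consider $F$. Since there is no circuit of length at most $10$, the zero set of $F$ near $\Sigma$ is exactly $\bigcup\Delta_j$. At a point of $\Delta_j$ lying on no other $\Delta_i$, let $d_j$ be the local degree of $F$ on a transversal $m$-disc, taken modulo $2$ if $m=1$. It is locally constant. By Lemma \ref{normal} and (\ref{T}), $d_0=\pm1$.

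Push $\Sigma_i$ to a nearby sphere in general position with respect to the $\Delta_j$. The local degrees of the restriction of $F$ to this sphere add up to zero.

Let $m=2$. The complement of the crossing points in $\Sigma_j$ is connected, so each $d_j$ is constant. Let $n_j$ be the Euler number of $v_{e_j}$. Taking $i=0,1$ gives
$$
n_0d_0\pm d_1=0,\qquad d_0\pm n_1d_1\pm d_2=0 .
$$
As $|n_0n_1|=3$, we obtain $|d_2|\ge2$. In case (b) we have $e_0\in X$, so $|d_1|=3$. Now a map germ of the plane with an isolated zero and non-zero differential has the form $(s,t)\mapsto(s,h(s,t))$ in suitable coordinates, and hence has degree $0$ or $\pm1$. So the normal derivative of $F$ vanishes along $\Sigma_2$, and in case (b) along $\Sigma_1$.

Let $m=1$. The same two relations, read modulo $2$, give $d_1=1$ and then $d_2=0$. They hold on both arcs into which the crossings divide $\Sigma_1$ or $\Sigma_2$, because reversing the push exchanges these arcs. Thus $F$ does not change sign across $\Delta_2$, and its normal derivative again vanishes along $\Sigma_2$.

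In each case Lemma \ref{normal} shows that every $v_e(z)$ lies in $I(w')+I(w'')$.
\end{proof}

We shall use several times that an injective smooth map is an immersion on a dense open set.

\begin{Lem}\label{planar}
After interchanging $X$ and $Y$ if necessary when $m=1$, we have $\dim S_y=2m$ for all $y\in Y$.
\end{Lem}

\begin{proof}
Let $m=2$. Take reduced walks $a_3,b_3$ of length $3$ reaching $y$ by different edges, and let $a_j,b_j$ be their final segments of length $j$. By Lemma \ref{key} and (\ref{T}),
$$
S_y\subset\bigl(I(a_2)+I(b_2)\bigr)\cap\bigl(I(a_3)+I(b_1)\bigr)=I(a_2)+I(b_1).
$$
Symmetrically $S_y\subset I(a_1)+I(b_2)$. Hence $S_y=I(a_1)\oplus I(b_1)$.

Let $m=1$, and let $c_z\subset N_z$ be the image of the bracket of $K$ and $L$. Since $v_e$ is injective, $c_z\ne0$ on a dense open subset of every pencil. Take such an edge $z$, with ends $y,x$, and let $\bar S_y,\bar S_x$ be the images of $S_y,S_x$ in $N_z$. A reduced walk of length $2$ reaching $y$ by an edge other than $z$ gives subspaces $P_1\subset P_2$ of $N_z$, the images of $I$ of its last edge and of the whole walk. Define $Q_1\subset Q_2$ likewise at $x$. Then $N_z=P_2\oplus Q_2$ by (\ref{T}), and Lemma \ref{key}(a) gives, for all choices,
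$$
c_z\subset\bar S_y\cap\bar S_x\subset(P_2+Q_1)\cap(P_1+Q_2)=P_1\oplus Q_1 .
$$

Suppose that $S_x$ and $S_y$ both have dimension at least $3$. Choosing $P_1\ne c_z$, we find $\bar S_x=P_1+c_z\subset\bar S_y$. By symmetry $\bar S_x=\bar S_y$, and $\dim S_x=\dim S_y=3$. Our assumptions on $z$ are open, so this holds for all nearby edges. By (\ref{rec}), every walk $w$ made of such edges and ending at $e$ has $I(w)\subset S_e$. This contradicts (\ref{T}) for a reduced walk of length $4$. Nor can both dimensions be $2$, since then $P_1=c_z=Q_1$.

So exactly one end of each edge with $c_z\ne0$ has $\dim S_e=2$. The set of vertices with $\dim S_e=2$ is closed. By density it contains, with any vertex, all vertices at distance $2$ from it. It therefore contains $Y$ or $X$.
\end{proof}

Thus $D_y:=S_y$ is a smooth distribution of rank $2m$. The spaces $v_y(z)$ are pairwise complementary in $D_y$. They cover $D_y$, by invariance of domain applied to their unit spheres. Put
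$$
\widetilde D=\pi_{Y*}^{-1}D,\qquad V_z=\pi_{X*}\widetilde D_z\subset T_x .
$$
By (\ref{rec}), $V_z=I(w)$ for each reduced walk $w$ of length $2$ reaching $x$ by $z$. Hence $V_z\cap V_{z'}=0$ for distinct $z,z'\in Z_x$.

\begin{Lem}\label{contact}
{\rm(1)} The space $D'_x=V_z\oplus V_{z'}$ is independent of the distinct edges $z,z'\in Z_x$.

{\rm(2)} Put $\widetilde D'=\pi_{X*}^{-1}D'$ and $H_z=\pi_{Y*}\widetilde D'_z\supset D_y$. Then $H_z+H_{z'}=T_y$ for distinct $z,z'\in Z_y$.

{\rm(3)} The Levi form $\Lambda^2D\to TY/D$ has rank at least $m$ on a dense open set.
\end{Lem}

\begin{proof}
(1) The map $(z,u)\mapsto u$, for $z\in Z_y$ and $0\ne u\in v_y(z)$, is injective. Where it is immersive, the bracket $K\times L\to\widetilde D/E$ is onto, so that $V_z\subset S_x$. Thus $\dim S_x\ge4m$ for a dense set of $x$. For these $x$, Lemma \ref{key}(a) gives $V_z\oplus V_{z'}=S_x$ for all pairs. The claim follows by continuity.

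(2) By (\ref{rec}), $H_z$ contains $I(w)$ for each reduced walk of length at most $3$ reaching $y$ by $z$. Now apply (\ref{T}).

(3) The map $(z,u)\mapsto u$, for $z\in Z_x$ and $0\ne u\in V_z$, is injective. Where it is immersive, $k\mapsto[k,\tilde u]$ is injective from $K$ to $TZ/\widetilde D$, for a lift $\tilde u\in\widetilde D$ of $u$.
\end{proof}

By construction
\begin{equation}\label{char}
[K,\widetilde D']\subset\widetilde D'.
\end{equation}

\begin{Lem}\label{J}
If $m=2$, then $D$ has a smooth complex structure whose complex lines are the spaces $v_y(z)$. The Levi form factors through $\Lambda^2_\C D$.
\end{Lem}

\begin{proof}
Let $R_y\subset\Lambda^2D_y$ be spanned by the $\Lambda^2v_y(z)$. Since $K$ is integrable, the Levi form vanishes on $R_y$. By Lemma \ref{contact}(3), $\dim R_y\le4$ on a dense set, and hence everywhere.

The points $\Lambda^2v_y(z)$ form a topological $2$-sphere in the quadric $\{r\wedge r=0\}$ of $P(R_y)$, and no two of them are orthogonal for the wedge product. So the quadric is a surface, and an open piece of it contains no line segment. This forces $\dim R_y=4$, with signature $(3,1)$ or $(1,3)$.

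The annihilator of $R_y$ in $\Lambda^2D_y^*$ is then a definite plane. It has a basis $\omega_1,\omega_2$ with $\omega_1^2=\omega_2^2\ne0$ and $\omega_1\wedge\omega_2=0$. The form $\omega_1+i\omega_2$ is a complex volume form for a complex structure, unique up to sign, and the real planes on which it vanishes are the complex lines. Since $R$ is a smooth bundle and $Y$ is simply connected, the structure can be chosen smoothly.
\end{proof}

Put $\KK=\R$ if $m=1$, and $\KK=\C$ if $m=2$.

\begin{Lem}\label{rigid}
Let $(U_t)$ be the family of all $\KK$-lines in $\KK^2$, or of all tangent planes to the cone over the twisted cubic in $\C^4$. Let $g\ne0$ be a real-linear map on the ambient space, with $g(U_t)\cap g(U_{t'})=0$ for all $t\ne t'$. Then $g$ is injective.
\end{Lem}

\begin{proof}
The kernel $M$ of $g$ is invariant under the projection $p_{t,t'}$ onto $U_t$ along $U_{t'}$. This settles the case of $\R^2$. In the complex cases $M'=M\cap iM$ is invariant too. Suppose $M\ne0$, and take $0\ne u\in M\cap U_{t_0}$ and $t'\ne t_0$. The holomorphic map $t\mapsto p_{t,t'}u$ is non-constant and takes values in $M$, so its derivative takes values in $M'$. Thus $M'$ is a non-zero proper complex subspace, and it meets every $U_t$ in half of its own dimension. This is impossible in $\C^2$. In $\C^4$ it gives a projective line meeting all tangents of the twisted cubic. The projection from that line would be constant on the cubic, which is absurd.
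\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}, first part]
Let $m=1$ or $2$, and work on the dense open set where the Levi form has rank $m$. There $\pa D/D\cong\Lambda^2_\KK D$, and $\pa D=D+[v_y(z),D]$ for each $z$. Applying (\ref{char}) twice, we get first $\pa D\subset H_z$ and then $[v_y(z),\pa D]\subset H_z$. The bracket defines a real-linear map
$$
g_y:D_y\otimes_\KK\Lambda^2_\KK D_y\longrightarrow T_y/\pa D_y .
$$
For $\KK=\C$ this uses $[D^{0,1},[D^{1,0},D^{1,0}]]\subset\pa D\otimes\C$, which follows from Lemma \ref{J} and the Jacobi identity. The map $g_y$ sends the $\KK$-lines into the pairwise complementary spaces $H_z/\pa D_y$. By Lemma \ref{rigid} it is zero or bijective.

If $g$ vanished on an open set, $\pa D$ would be integrable there. Walks made of mutually close edges would then stay in a leaf of dimension $3m$, contradicting (\ref{T}) for length $4$. So the open set $Y'$ on which $g$ is defined and bijective is dense, and over it
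\begin{equation}\label{Hz}
H_z=\pa D+[v_y(z),\pa D].
\end{equation}

The map $z\mapsto v_y(z)$ is a smooth bijection $Z\to P_\KK(D)$. Let $Z'$ be the dense open set of edges over $Y'$ at which it is a local diffeomorphism.

If $m=1$, then $D$ is a $(2,3,5)$-distribution on $Y'$. On $Z'$, $E$ is the tautological plane field of $P(D)$, and $\widetilde D'=E^4$ by (\ref{Hz}). By (\ref{char}), $K$ is the Cauchy characteristic of $E^4$. So $E$ is of $G_2$-type on $Z'$, and by continuity the lines are singular paths throughout $Y'$. This is case (2).
\end{proof}

\section{Rigidity of the complex hexagon}
\label{complex}

We now let $m=2$, keeping the notation of \S\ref{class}.

\begin{Lem}\label{integrable}
The manifold $Y'$ has a complex structure, extending that of $D$, for which $D$ is a holomorphic $(2,3,5)$-distribution.
\end{Lem}

\begin{proof}
Put $A=A^1=D^{1,0}$, and define the sheaves $A^{k+1}=A^k+[A,A^k]$. On $Y'$, $A^2$ and $A^3$ are bundles of ranks $3$ and $5$, and $TY\otimes\C=A^3\oplus\bar A^3$. Lemma \ref{J} gives $[\bar A,A]\subset A+\bar A$. By the Jacobi identity and induction,
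\begin{equation}\label{mixed}
[\bar A,A^k]\subset A^k+\bar A\qquad(k\ge1).
\end{equation}
Let $a_1,a_2$ be a local frame of $A$, and $a_3=[a_1,a_2]$. The class $\tau(a,a')$ of $[a,[a',a_3]]$ modulo $A^3+\bar A^2$ is a symmetric tensor in $a,a'\in A$. We identify its target with $\bar A$ by $\bar a\mapsto[\bar a,\bar a_3]$.

Given $z\in Z_y$, choose a local section $s$ of $\pi_Y$ through $z$ whose tangent space at $z$ contains $K_z$. Let $a$ span the $(1,0)$-part of $v(s(\cdot))\subset D$. By (\ref{Hz}), $s_*a$ and $s_*[a,a_3]$ lie in $\widetilde D'\otimes\C$, and the first lies in $K\otimes\C$ at $z$. So (\ref{char}) gives $[a,[a,a_3]](y)\in H_z\otimes\C$. This means that $\tau(a,a)\wedge\bar a=0$ for every $a\in A_y$. Since $\tau(a,a)$ is holomorphic in $a$, it follows that $\tau=0$. Thus $A^4\subset A^3+\bar A^2$.

Every section of $A^4$ is now congruent modulo $A^3$ to a section $\eta$ of $A^4\cap\bar A^2$. By (\ref{mixed}), $[\bar A,\eta]\subset A^3+\bar A^2$, which forces $\eta\in\bar A$. So $A^4\subset A^3+\bar A$. Then (\ref{mixed}) gives $[\bar A,\eta]\subset A^3+\bar A$, which forces $\eta=0$.

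Therefore $A^4=A^3$, and $A^3$ is involutive. By the Newlander--Nirenberg theorem it is the $(1,0)$-bundle of a complex structure. The conjugate of (\ref{mixed}) for $k=3$ says that $A$ is a holomorphic subbundle.
\end{proof}

As for $m=1$, (\ref{char}) and (\ref{Hz}) now identify $Z'$ with an open part of the holomorphic pseudo-product structure on $P_\C(D)$. It remains to show that nothing degenerates outside $Y'$. Note that {\it every} pencil $Z_x$ is a Riemann sphere, through the identification $K_z\cong v_y(z)\subset D$.

\begin{Lem}\label{everywhere}
We have $Y'=Y$.
\end{Lem}

\begin{proof}
An edge $z\in Z'$ induces, near $x=\pi_X(z)$, a complex structure on the local leaf space $X$ for which $D'$ is a holomorphic contact structure. Its restriction $J$ to $D'$ is determined up to sign by $D'$: if $\omega_1,\omega_2$ are the two real components of the Levi form, then $\omega_1^{-1}\omega_2=a+bJ$ with $b\ne0$.

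Choose $J$ on a small ball in $\pi_X(Z')$. By density of $Z'$, all $v_x(z)$ over this ball are complex lines. The homeomorphisms $Z_y\to P_\C(D_y)$ orient $L$, and we fix the sign of $J$ to induce this orientation. Then $J$ is the structure induced by each edge of $Z'$ over the ball. So $v_x:Z_x\to P_\C(D'_x)$ satisfies the Cauchy--Riemann equation at a dense set of edges, and hence at all edges over the ball. For $x\in\pi_X(Z')$ it is therefore a non-degenerate holomorphic curve. Its degree is $3$ by the Euler number, so it is a twisted cubic. Its tangent planes are the $V_z$.

Now let $x\in X$ be arbitrary, and take $x_n\to x$ with $x_n\in\pi_X(Z')$. Normalized uniformizing maps depend continuously on the complex structure (\cite{AB}). So there are conformal parametrizations $\psi_n:\C P^1\to Z_{x_n}$ converging to a conformal parametrization $\psi$ of $Z_x$. Choose linear isomorphisms $h_n:\C^4\to D'_{x_n}$ of norm one which carry the standard parametrized cubic to $v_{x_n}\circ\psi_n$. A subsequence converges to a real-linear map $h\ne0$ with $h(U_t)\subset V_{\psi(t)}$. By Lemma \ref{rigid}, $h$ is an isomorphism.

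Hence, along every pencil $Z_x$, the first derivatives of $V_z$ span with $V_z$ a space of real dimension $6$, and the second derivatives enlarge it to $D'_x$. The first fact says that the Levi form of $D$ has rank $2$ everywhere. The second says that $g$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}, second part]
By Lemmas \ref{integrable} and \ref{everywhere}, $D$ is a holomorphic $(2,3,5)$-distribution on the compact simply connected manifold $Y$, and its singular paths are the lines. Cartan's tensor is a holomorphic section of $S^4D^*$. On a line it restricts to a holomorphic quartic differential on $\C P^1$, which must vanish. Every direction is tangent to a line, so the tensor is zero.

By Cartan's theorem $D$ is locally isomorphic to the flat distribution on the quadric $G_2(\C)/P_1$. Every local automorphism of that model is the restriction of a unique element of $G_2(\C)$ (\cite{Cartan}\cite{CS}). So there is a developing map $Y\to G_2(\C)/P_1$. It is a covering of a simply connected manifold, hence an isomorphism, and it carries lines to lines. This is case (1).
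\end{proof}

\section{Global duality}
\label{global}

Which global $(2,3,5)$-distributions come from hexagons? To answer this we make the following definition.

\begin{Def}
A {\it dual pair} is a double fibration whose splitting $E=K\oplus L$ is everywhere of $G_2$-type. It is {\it convex} if

(a) $v_y:Z_y\to P(D_y)$ is bijective for every $y$, so that $Z=P(D)$, and

(b) for every $x$, no plane meets the closed curve $v_x:Z_x\to P(D'_x)\cong\R P^3$ more than three times, counted with multiplicity.
\end{Def}

The flat model is convex, because its curves are twisted cubics. We do not assume that $Z$ is compact. Covers of double fibrations are understood to be bijective on pencils.

\begin{Th}\label{global-duality}
Every convex dual pair has a finite cover which is a smooth generalized hexagon. The following are equivalent for a dual pair:

{\rm(1)} it is a smooth generalized hexagon;

{\rm(2)} it is convex and $\pi_1(Y)\cong\ZZ_2$;

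{\rm(3)} it is convex and the two pencils through a base edge generate $\pi_1(Z)$.
\end{Th}

In the next three lemmas the dual pair is convex. The {\it order} of a non-zero covector chain at an edge is the largest $j\in\{1,2,3,4\}$ such that its pull-back annihilates $E^j$.

\begin{Lem}\label{orders}
Along a reduced walk of length $4$ starting in $Y$, a non-zero chain has orders $1,2,2,1$. The dual pair is transversal.
\end{Lem}

\begin{proof}
Consider two consecutive edges. If their common vertex is in $Y$, the covector there annihilates two distinct lines of $D$, and hence $D$. The two hyperplanes $\pi_{Y*}E^4$ are distinct. So the two orders are both $2$, or they are both at least $3$ and not both $4$.

If the common vertex is in $X$, either the covector annihilates $D'$ and both orders are $4$, or the orders are the multiplicities of two zeros on the convex curve. In the second case their sum is at most $3$. In particular neither order equals $3$.

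Consequently the two middle orders are $2$, and the outer ones are $1$. A fifth edge would require the fourth order to be at least $2$.
\end{proof}

\begin{Lem}\label{zeros}
Let $w$ be a reduced walk with vertices $y_0,x_1,y_2,x_3,y_4$. Near $\Sigma$, the function $F$ vanishes only on $\bigcup\Delta_j$.
\end{Lem}

\begin{proof}
For every walk in $W$ the middle covector annihilates $D$. So $dF=0$ along $\Delta_2$, by Lemma \ref{normal}. With local equations $t_j$ of the $\Delta_j$ we may write
$$
F=t_0t_1t_2^2t_3t_4\,G,
$$
and we must show that $G\ne0$ on $\Sigma$.

By Lemma \ref{orders} and convexity, $\mu_0|_{v_{y_0}(z)}$ has only a simple zero, at $z_1$. Likewise $\mu_1|_{v_{x_1}(z)}$ has only a simple zero at $z_1$ and a double zero at $z_2$. These zeros are accounted for by the factors $t_1$ and $t_0t_2^2$ respectively. So Lemma \ref{normal} gives $G\ne0$ on all of $\Sigma_0\cup\Sigma_1$, and in the same way on $\Sigma_3\cup\Sigma_4$.

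It remains to treat $w_2(z)$ for $z\ne z_2,z_3$. For $y$ near $y_2$ choose smoothly a walk $\sigma(y)$ of length $2$ starting at $y$, with $\sigma(y_2)=(z_3,z_4)$. We arrange that its second edge is $z_4$ when $y$ lies on the arc of the line $x_3$ given by $z_3$. Put $\psi(y)=\varphi(f(\sigma(y)))$, so that $\psi=0$ on this arc. On the arc of $x_1$ given by $z_2$, $d\psi$ is the middle covector of a walk in $W$, and so annihilates $D$.

Take a frame $a,b$ of $D$, with $a$ tangent to the arc of $x_1$ and $b$ tangent to the arc of $x_3$. At $y_2$ we obtain
$$
aa\psi=ab\psi=bb\psi=0,\qquad ba\psi=-\mu_2([a,b])\ne0,
$$
the last because the middle orders are exactly $2$. The line given by $z$ leaves $y_2$ in a direction $\lambda a+\nu b$ with $\lambda\nu\ne0$. Along it, $\psi$ has second derivative $\lambda\nu\,ba\psi\ne0$. The walks which run from $y_0$ to $y_2$, then along this line to $y$, and then follow $\sigma(y)$, form a curve through $w_2(z)$ transversal to $\Delta_2$. On this curve $F=\psi(y)$. Hence $G\ne0$ at $w_2(z)$.
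\end{proof}

Fix $y_0\in Y$. For $b\in B_5=B_5(y_0)$ let $r(b)$ be the reduced walk obtained by cancelling backtracks. If $p$ is reduced of length $5$, then $r^{-1}(p)$ is a point. If it has length $3$, then $r^{-1}(p)$ is a connected union of four circles.

\begin{Lem}\label{local}
Let $p$ be reduced of length $3$ or $5$. Then $r^{-1}(p)$ has arbitrarily small open neighbourhoods $U$ such that $r(U\cap f^{-1}(x))$ has exactly one element for all $x$ near $f(p)$.
\end{Lem}

\begin{proof}
For length $5$ this is transversality. Let $p$ have length $3$ and end at $x_3$. Extend it to a reduced walk $w=pz_4$ ending at $y_4$, with $W$ as before. Choose a local section $s$ of $\pi_X$ whose image contains an arc of $Z_{y_4}$ around $z_4$. If $b$ is close to $r^{-1}(p)$, then the walk $b\,s(f(b))$ is close to $\Sigma$. If $b$ is reduced, this walk can lie on no $\Delta_j$ except $\Delta_4$. So Lemma \ref{zeros} gives:

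\smallskip
\noindent$(*)$ If $b$ is reduced and $\pi_Y(s(f(b)))=f(w')$ with $w'\in W$, then $b=w's(f(b))$.
\smallskip

Let $W'\subset B_3(y_0)$ be a small ball about $p$. Then $M=f(W')$ is a submanifold of codimension $2$. If $f(b)=f(p')$ with $p'\in W'$, then $(*)$, applied to $w'=p's(f(b))$, shows that $b$ cannot be reduced. Conversely, a non-reduced $b$ near $r^{-1}(p)$ has $r(b)\in W'$. So, on the closure of a small $U$, we have $f(b)\in M$ exactly when $b$ is not reduced. This proves the assertion for $x\in M$, and shows that $x_3\notin f(\pa U)$.

Take a small ball $O$ about $x_3$, disjoint from $f(\pa U)$, with $O\setminus M$ connected. Over $O\setminus M$ the map $f|_U$ is a proper local diffeomorphism, so its fibres have constant cardinality. Choose $z\ne z_4$ in $Z_{y_4}$ close to $z_4$. The walk $wz$ is reduced and lies in $U$, so $\pi_X(z)\in O\setminus M$. By $(*)$ it is the only element of $U$ over this point. The cardinality is therefore one.
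\end{proof}

\begin{proof}[Proof of Theorem \ref{global-duality}]
(3)$\Rightarrow$(1). Let $\Gamma=\pi_X(Z_{y_0})$ and $X^\circ=X\setminus\Gamma$. Since $\Gamma$ is an immersed circle, $X^\circ$ is connected and $\pi_1(X^\circ)=\pi_1(X)$. By (3) this group is cyclic, generated by the loop $\pi_X|_{Z_y}$ for any $y$.

Give $P=r(f^{-1}(X^\circ))$ the quotient topology from $B_5$. We claim that $f:P\to X^\circ$ is a covering. For $x\in X^\circ$, the compact set $f^{-1}(x)\subset B_5$ is a union of sets $r^{-1}(p)$, finitely many by Lemma \ref{local}. Choose disjoint neighbourhoods $U_p$ as in that lemma, and a small neighbourhood $O$ of $x$ with $f^{-1}(O)\subset\bigcup U_p$. The fibres of $r$ here are connected. So each $U_p\cap f^{-1}(O)$ is saturated, as well as open and closed in $f^{-1}(O)$. Its image in $P$ maps to $O$ by a continuous closed bijection. This proves the claim.

The reduced walks of length $5$ form a connected dense open subset of $B_5$, on which $f$ is a local diffeomorphism. It remains connected and dense when $f^{-1}(\Gamma)$ is removed. Hence $P$ is connected.

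For dimension reasons, some reduced walk $w$ of length $4$ ends at a point $y\notin f(B_2(y_0))$. Then $z\mapsto r(wz)$, for $z\in Z_y$, is a closed lift to $P$ of a generator of $\pi_1(X^\circ)$. So the covering has one sheet. That is, each $x\in X^\circ$ is joined to $y_0$ by exactly one reduced walk of length at most $5$.

For $x\in\Gamma$ such a walk exists. Suppose there are two, $p$ and $q$. We may assume that $p$ has length $3$ or $5$, since two single edges $z\ne z'$ yield the reduced walk $(z,z',z)$. Take $b_0\in r^{-1}(q)$, and $U$ for $p$ as in Lemma \ref{local} with $b_0\notin\overline U$. There are reduced walks $b$ arbitrarily near $b_0$ with $f(b)\in X^\circ$. Then $r(U)$ contains a second reduced walk ending at $f(b)$, a contradiction. So the pair is a hexagon, and it is smooth by transversality.

\smallskip
{\it The finite cover.} In any convex dual pair each of the two pencils generates a normal subgroup of $\pi_1(Z)$. The cover belonging to the product of these subgroups is a dual pair satisfying (3). It is therefore a hexagon. In particular it is compact, so the cover is finite.

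\smallskip
(2)$\Rightarrow$(3). In a hexagon with $m=1$ the $2$-skeleton of $Y$ is the Thom space of a M\"obius band, namely $\R P^2$. So $\pi_1(Y)\cong\ZZ_2$. Under (2), the cover just constructed must therefore be trivial.

\smallskip
(1)$\Rightarrow$(2). We have just computed $\pi_1(Y)$, and (a) follows from (\ref{T}). For (b), we must exclude planes meeting $v_x$ with multiplicities at least $(4)$, $(2,2)$, $(3,1)$, $(2,1,1)$ or $(1,1,1,1)$. The first is excluded by non-degeneracy, and the second by (\ref{T}), which says that distinct tangent lines are disjoint.

In the third case we get a chain along a reduced walk $(z_1,z_2)$ through $x$, of order $3$ at $z_2$. Its last covector annihilates $\pa D$, and so has order $4$ at some edge $z_3\ne z_2$. The chain then continues along $z_3$ and along any two further edges. This contradicts transversality.

The projection of the curve from its tangent line at $z$ is now an immersion $Z_x\to\R P^1$ which takes its value at $z$ only once. It is therefore bijective, which excludes $(2,1,1)$. The same reasoning then applies to the projection from a chord, and excludes $(1,1,1,1)$.
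\end{proof}

\section{Closed singular paths and perturbations of the cubic cone structure}
\label{conseq}

The first consequence is an analogue of the Bott--Samelson theorem on manifolds all of whose geodesics are closed.

\begin{Cor}
For a convex dual pair, $Y$ is compact and its universal cover is diffeomorphic to $S^2\times S^3$. Any two points of $Y$ are joined by at most three arcs of singular paths.
\end{Cor}

\begin{proof}
By Theorem \ref{global-duality} we may assume that the pair is a hexagon. This gives compactness and the last assertion. The universal cover $\widehat Y$ has $2$-skeleton $S^2$, so $H_2(\widehat Y)$ is cyclic. Moreover $T\widehat Y\cong D\oplus\R\oplus D$, so $\widehat Y$ is spin (compare \cite{DH}). By Smale \cite{Smale}, a closed simply connected spin $5$-manifold is determined by $H_2$, whose torsion has the form $T\oplus T$. So $\widehat Y$ is $S^5$ or $S^2\times S^3$. On $S^5$ the bundle $D$ would be trivial, but $S^5$ is not parallelizable.
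\end{proof}

In the second consequence we do not assume that the singular paths of the cone structure are closed.

\begin{Cor}
Let $(X,C_0)$ be the flat cone structure of the real split Cayley hexagon. Let $C$ be a non-degenerate Lagrangian cone structure on $X$ satisfying the condition $\pa(T_sC)\subset O^{(2)}_sC$ of \cite{IKTY}. If $P(C)$ is sufficiently $C^\infty$-close to $P(C_0)$, then $C$ is the cone structure of a smooth generalized hexagon.
\end{Cor}

\begin{proof}
By \cite[Theorem 3.1]{IKTY}, $Z=P(C)$ has a splitting $E=K\oplus L$ of $G_2$-type, which is close to the flat one. Let $\widehat Z$ be the double cover orienting $L$, with involution $\sigma$. The fibres of $\widehat Z\to X$ are connected, since $v_x$ is a M\"obius band.

Along a leaf of $L$, holonomy trivializes the plane bundle $E^2/L$, and the line $E/L$ turns in it with non-zero speed. Let $\rho(z)$ be the first point after $z\in\widehat Z$ at which this line returns to its initial position. In the flat model $\rho$ is the identity, so here it is a diffeomorphism close to the identity.

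By construction $\rho$ preserves $L$ and $E$. It therefore preserves the Cauchy characteristic $K$ of $E^4$, and induces a diffeomorphism $\bar\rho$ of $X$. From $\sigma\rho\sigma=\rho^{-1}$ we get $\bar\rho^2=\mathrm{id}$. An involution of a closed manifold which is $C^1$-close to the identity is the identity. So $\rho$ fixes every direction $v_x(z)$, and hence $\rho=\mathrm{id}$.

Thus all leaves of $L$ close after one turn, with smooth period. They are the fibres of a circle bundle $Z\to Y$ close to the flat one. Convexity is an open condition, and the pencils generate $\pi_1(Z)$ as they do in the flat model. So Theorem \ref{global-duality} applies.
\end{proof}

We end by showing that closedness of the singular paths does not suffice in Theorem \ref{global-duality}.

\begin{Ex}
Let two spheres roll on each other, with ratio of radii $p:q$, where $p<q$ are coprime positive integers (see \cite{BM}). The singular paths are the rollings along great circles. They are closed, and $SO(3)\times SO(3)$ is transitive on $P(D)$, so we obtain a dual pair. The circle group moving along a singular path $x$ acts on $D'_x$ with weights $p$ and $q$. The curve $v_x$ is therefore projectively equivalent to $\theta\mapsto[e^{ip\theta},e^{iq\theta}]$ in $P_\R(\C^2)$. The real part of the second coordinate has $q$ zeros on it if $p$ and $q$ are odd, and $2q$ zeros otherwise. So unless $p:q=1:3$ the pair is not convex, and no cover of it is a smooth hexagon.
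\end{Ex}

\end{document}
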